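\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Cor}[Thrm]{Corollary}
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Prop}[Thrm]{Proposition}
\newtheorem{Def}[Thrm]{Definition}
\newtheorem{Not}[Thrm]{Notation}
\newtheorem{Rem}[Thrm]{Remark}
\newtheorem{Prob}[Thrm]{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Abelian varieties in toric manifolds]{Abelian varieties in toric manifolds\\ of twice their dimension}
\author{Claude}
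\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Van de Ven, no abelian variety of dimension $g\geq 3$ embeds in $\PP^{2g}$. We study the same question with an arbitrary smooth toric variety in place of projective space. We show that an abelian variety of dimension $g\geq 2$ and Picard number one embeds in a smooth toric $2g$-fold if and only if it is a surface with a polarization of type $(1,1)$ or $(1,5)$. We also show that no simple abelian variety of dimension $g\geq 30$ admits such an embedding, whatever its Picard number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every smooth complex projective variety of dimension $g$ can be embedded in $\PP^{2g+1}$, while an embedding in $\PP^{2g}$ is a strong constraint. For abelian varieties, the constraint is well understood. Elliptic curves are plane cubics, and Horrocks and Mumford obtained abelian surfaces of degree $10$ in $\PP^4$ as zero loci of sections of their rank $2$ bundle \cite{HM73}. Van de Ven proved that there are no examples with $g\geq 3$ \cite{VdV75}.

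Further examples have been sought in other ambient spaces. Hulek, Lange and Birkenhake considered products of projective spaces \cite{Hul90,Lan94,Bir95}. Sankaran took up the question for toric varieties: he examined toric $4$-folds of Picard number $2$, and found a new family of abelian surfaces in a $\PP^2$-bundle over $\PP^2$ \cite{San99}. Kajiwara and Sato then obtained non-existence results for other toric $4$-folds, including many Fano ones \cite{Kaj06,Sat07}. These works address cases of the following problem.

\begin{Prob}\label{prob}
Which abelian varieties of dimension $g$ can be embedded in a smooth toric variety of dimension $2g$?
\end{Prob}

The usual tool is the self-intersection formula, written out in the cohomology ring of a given ambient variety. For Problem~\ref{prob}, one needs estimates that hold for all fans at once. In this paper we give such estimates, and use them to solve the problem for abelian varieties of Picard number one. This covers the very general abelian variety of every dimension and every polarization type.

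\begin{Thrm}\label{thm:main}
Let $A$ be an abelian variety of dimension $g\geq 2$ such that $\NS(A)$ is generated by an ample class $\theta$. Then $A$ embeds in a smooth toric variety of dimension $2g$ if and only if $g=2$ and $\theta$ has type $(1,1)$ or $(1,5)$.
\end{Thrm}

The principally polarized surfaces arise as quotients of Horrocks--Mumford surfaces, and lie in a resolution of $\PP^4/\mu_5$. For the converse, we only need to know the classes that come from the ambient variety. We prove the following statement, which contains Van de Ven's theorem. By a \emph{toric manifold} we mean a smooth complete toric variety.

\begin{Thrm}\label{thm:rankone}
Let $A$ be an abelian variety of dimension $g\geq 2$ embedded in a toric manifold $X$ with $\dim X\leq 2g$. Suppose that the image of $\Pic(X)$ in $\NS(A)$ lies in $\Z\theta$ for some ample class $\theta$. Then $g=2$, $\dim X=4$, and $\theta^2\in\{2,10\}$. If $\theta^2=10$, then a torus invariant neighborhood of $A$ in $X$ is isomorphic to an open subset of $\PP^4$.
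\end{Thrm}

Our strategy is as follows. Among the rays whose divisors meet $A$, every primitive collection has at least $g+1$ elements. This allows us to map $\PP^g$ to a toric manifold with essentially the same rays, in such a way that the image has class proportional to that of $A$. The number of double points of this map is nonnegative, while $A$ has none. Comparing the two counts leaves few possibilities. We rule these out by using the Fulton--Sturmfels formula to read the self-intersection of $A$ as a weighted count of halving hyperplanes of a point configuration.

When the restricted divisors are not proportional, the comparison with $\PP^g$ is not available. In large dimension, a cruder count is enough.

\begin{Thrm}\label{thm:simple}
A simple abelian variety of dimension $g\geq 30$ cannot be embedded in a smooth toric variety of dimension at most $2g$.
\end{Thrm}

Some hypothesis on $A$ is needed, since a product of $g$ elliptic curves lies in $(\PP^2)^g$. We do not settle Problem~\ref{prob} for non-simple abelian varieties, nor for simple ones with Picard number at least $2$ and $g\leq 29$.

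\medskip

Section~\ref{sec:rays} fixes notation and translates the self-intersection formula into the language of fans. Section~\ref{sec:bound} contains the comparison with $\PP^g$. We prove Theorem~\ref{thm:rankone} in Section~\ref{sec:proof}, Theorem~\ref{thm:main} in Section~\ref{sec:surfaces}, and Theorem~\ref{thm:simple} in Section~\ref{sec:simple}.

\section{Primitive collections and halving bases}\label{sec:rays}

\subsection{Notation and background}

We work over $\C$, and refer to \cite{CLS11} for toric geometry. Let $X$ be a toric manifold with lattice $N$ and dual lattice $M$. We denote by $v_i\in N$ the primitive generators of the rays of its fan, and by $D_i$ the corresponding divisors. A set of rays spans a cone if and only if the corresponding divisors have a common point. A \emph{primitive collection} is a minimal set of rays that does not span a cone \cite{Bat91}. A \emph{relation} is a tuple $(\lambda_i)$ with $\sum\lambda_iv_i=0$. The tangent bundle $T_X$ is a quotient of $\bigoplus\cO_X(D_i)$ by a trivial bundle, so
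\[
c(T_X)=\prod_i(1+D_i).
\]
By equivariant completion and resolution, every smooth toric variety is an invariant open subset of a toric manifold.

We say that $\xi\in N_\R$ is \emph{generic} if it lies in no proper subspace spanned by rays. For a cone $\sigma$, we write $V(\sigma)$ for the orbit closure and $N_\sigma$ for the sublattice generated by $\sigma\cap N$.

\begin{Prop}[\cite{FS97}]\label{prop:FS}
Let $X$ be a toric manifold of dimension $2g$, let $\alpha$ be a class of $g$-cycles, and let $\xi$ be generic. Then
\[
\alpha^2=\sum_{(\sigma,\tau)}[N:N_\sigma+N_\tau]\,\big(\alpha\cdot V(\sigma)\big)\big(\alpha\cdot V(\tau)\big),
\]
where the sum runs over the ordered pairs of $g$-dimensional cones with $\sigma\cap(\tau+\xi)\neq\varnothing$.
\end{Prop}

For a tuple $x=(x_i)$ and a set of indices $S$, we put $x^S=\prod_{i\in S}x_i$, and we denote by $e_j(x)$ the $j$-th elementary symmetric function. We will use Maclaurin's inequality: if $x$ consists of $m$ nonnegative numbers with mean $\bar x$, then $e_j(x)\leq\binom mj\bar x^{\,j}$.

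\subsection{The rays met by an abelian variety}

From now on, except in Section~\ref{sec:surfaces}, we work in the following setting:
\begin{enumerate}[label=(\Roman*)]
\item\label{I} $X$ is a toric manifold of dimension $2g\geq 4$, and $A\subset X$ is an abelian variety of dimension $g$ meeting the open torus;
\item\label{II} each $D_i$ is either disjoint from $A$ or restricts to an ample divisor on $A$.
\end{enumerate}
Under \ref{I}, each $D_i|_A$ is effective. So \ref{II} holds if $A$ is simple, and also if every $D_i|_A$ is numerically a multiple of a fixed ample class.

\begin{Not}
Let $T$ be the set of indices $i$ with $D_i\cap A\neq\varnothing$, and set $m=|T|$. For a subset $S\subset T$ with $g$ elements, put $w(S)=A\cdot\prod_{i\in S}D_i>0$. We write $X_T=X\setminus\bigcup_{i\notin T}D_i$, which is an invariant neighborhood of $A$.
\end{Not}

\begin{Lem}\label{lem:neighborly}
Every subset of $T$ with at most $g$ elements spans a cone. Every nonzero real relation supported on $T$ has at least $g+1$ positive entries or at least $g+1$ negative entries.
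\end{Lem}

\begin{proof}
Any $g$ or fewer ample effective divisors on $A$ have a common point, which gives the first claim. Suppose that a relation has at most $g$ entries of each sign. Moving the negative terms to the other side, we get a vector lying in two cones with disjoint sets of generators. This vector is zero, and so the relation is zero.
\end{proof}

For surfaces, restrictions of this kind, coming from disjoint invariant divisors, are used in \cite{Kaj06,Sat07}.

\subsection{Halving bases}

\begin{Def}
Let $\xi$ be generic. A \emph{halving basis} for $\xi$ is a subset $U\subset T$ such that $(v_i)_{i\in U}$ is a basis of $N_\R$ in which $\xi$ has $g$ positive and $g$ negative coordinates. We write $U=U^+\sqcup U^-$ accordingly, and denote by $N_U$ the lattice generated by this basis.
\end{Def}

\begin{Prop}\label{prop:identity}
For every generic $\xi$, we have
\begin{equation}\label{eq:identity}
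\sum_{U\text{ halving}}[N:N_U]\,w(U^+)\,w(U^-)=\sum_{S\subset T,\ |S|=g}w(S).
\end{equation}
Moreover, the vectors $(v_i)_{i\in T}$ span $N_\R$, and $m\geq 2g+1$.
\end{Prop}

\begin{proof}
The number $A\cdot V(\sigma)$ equals $w(S)$ if $\sigma$ is spanned by $S\subset T$, and is zero otherwise. So the left hand side is $[A]^2$, by Proposition~\ref{prop:FS} and Lemma~\ref{lem:neighborly}. Since $T_A$ is trivial, $[A]^2=c_g(\cN_{A/X})=c_g(T_X|_A)$, which is the right hand side.

As $A$ is not affine, $T\neq\varnothing$. If $H$ is ample on $A$, the numbers $D_i|_A\cdot H^{g-1}$ form a relation with support $T$. Hence $m\geq g+1$ by Lemma~\ref{lem:neighborly}, and the right hand side of \eqref{eq:identity} is positive. Thus $T$ contains a basis, and it also supports a nonzero relation.
\end{proof}

\begin{Rem}\label{rem:reduction}
It suffices to prove Theorems~\ref{thm:rankone} and~\ref{thm:simple} in the setting \ref{I}--\ref{II}. Indeed, let $A\subset X$ be as in either theorem, with $X$ complete, and let $X'$ be the smallest orbit closure containing $A$. The map $\Pic(X)\to\Pic(X')$ is surjective. So, for $k=2g-\dim X'$, the embedding
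\[
A\times\{(1,\dots,1)\}\subset X'\times(\PP^1)^{k}
\]
satisfies \ref{I}--\ref{II}. By Proposition~\ref{prop:identity}, the rays met by $A$ span, which forces $k=0$. Thus $X'=X$ has dimension $2g$.
\end{Rem}

\begin{Lem}\label{lem:cover}
Let $V\subset T$ have $2g+1$ elements. Then $(v_i)_{i\in V}$ spans $N_\R$, and $V$ contains a halving basis for every generic $\xi$.
\end{Lem}

\begin{proof}
Let $\Omega^+$ and $\Omega^-$ be the sets of vectors in $\R^V$ with at least $g+1$ positive, respectively negative, entries. They are open and disjoint, and $\Omega^-=-\Omega^+$. By Lemma~\ref{lem:neighborly}, their union contains all nonzero relations supported on $V$. A punctured plane is connected, so these relations form a line $\R\lambda$. This proves the first claim.

The expansions of $\xi$ in the vectors $(v_i)_{i\in V}$ form an affine line parallel to $\lambda$. It meets both $\Omega^+$ and $\Omega^-$, so it has a point outside their union. This expansion has at most $g$ entries of each sign. Since $\xi$ is generic, its support spans $N_\R$, and is therefore a halving basis.
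\end{proof}

\section{Comparison with projective space}\label{sec:bound}

In this section and the next, we assume in addition:
\begin{enumerate}[label=(\Roman*),start=3]
\item\label{III} there is an ample class $\theta\in\NS(A)$ such that $D_i|_A\equiv r_i\theta$ with $r_i\in\Z_{>0}$ for all $i\in T$.
\end{enumerate}
Then $r=(r_i)_{i\in T}$ is a relation, and $w(S)=r^S\theta^g$.

\begin{Not}
Write $\theta^g=g!\,\chi$, so that a line bundle of class $\theta$ has $h^0=\chi$. Let $N'\subset N$ be the lattice generated by $(v_i)_{i\in T}$, and set
\[
\rho=m-2g\geq 1,\qquad t=[N:N'],\qquad \kappa=t\chi,\qquad
q=\sum_{U\text{ halving}}[N':N_U]\,r^U .
\]
Finally, put $s_i=r_i-1\geq 0$, and abbreviate $e_j(s)$ to $\epsilon_j$.
\end{Not}

Equation \eqref{eq:identity} becomes
\begin{equation}\label{eq:main}
g!\,\kappa\, q=e_g(r)=\sum_{j=0}^g\binom{2g+\rho-j}{g-j}\epsilon_j .
\end{equation}
In particular, the integer $q$ does not depend on $\xi$.

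\begin{Prop}\label{prop:lower}
We have
\[
q\ \geq\ \sum_{j=0}^g\binom{g+\rho-1-j}{g-j}\epsilon_j .
\]
\end{Prop}

\begin{proof}
The cones spanned by at most $g$ elements of $T$ form a regular fan with respect to $N'$. Extend it to the fan of a toric manifold $Y$ with lattice $N'$. For $i\in T$, let $F_i$ be a general form of degree $r_i$ on $\C^{g+1}$, and set $F_i=1$ for the other rays of $Y$. At most $g$ of the $F_i$ vanish at any point of $\PP^g$, and $r$ is a relation. So the $F_i$ are the Cox coordinates of a morphism $\varphi\colon\PP^g\to Y$. The invariant divisors of $Y$ pull back to divisors of degree $r_i$ for $i\in T$, and of degree $0$ otherwise. Proposition~\ref{prop:FS} gives
\[
(\varphi_*[\PP^g])^2=q.
\]

We claim that $\varphi$ is unramified. Let $x,y\in\C^{g+1}$ be linearly independent. The tangent direction at $[x]$ defined by $y$ is killed by $d\varphi$ exactly when there is a complex relation $\lambda$ with $d_xF_i(y)=\lambda_iF_i(x)$ for all rays. Such a relation is supported on $T$, and these form a space of dimension $\rho$. The $2m$ values $F_i(x)$, $d_xF_i(y)$, for $i\in T$, are independent linear functions of the forms. The condition puts them in a set of dimension at most $m+\rho$, so it has codimension at least $m-\rho=2g$. Since the tangent directions of $\PP^g$ form a variety of dimension $2g-1$, the claim follows.

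The number $q$ is the degree of the refined pullback of the diagonal of $Y$ by $\varphi\times\varphi$. It is a sum of contributions from the connected components of $\PP^g\times_Y\PP^g$. The bundle $\varphi^*T_Y$ is globally generated, so all contributions are nonnegative \cite[Theorem 12.1(a)]{Ful98}. As $\varphi$ is unramified, the diagonal of $\PP^g$ is an open and closed subscheme of the fiber product. By \cite[Proposition 6.1(a)]{Ful98}, its contribution is the coefficient of $h^g$ in
\[
\frac{\prod_{i\in T}(1+r_ih)}{(1+h)^{g+1}}=\sum_j\epsilon_j\,h^j(1+h)^{m-j-g-1},
\]
and this is the stated bound.
\end{proof}

\begin{Cor}\label{cor:B}
We have
\[
g!\,\kappa\ \leq\ B(g,\rho):=\prod_{a=1}^g\frac{g+\rho+a}{\rho-1+a},
\]
and equality implies that $r_i=1$ for all $i\in T$.
\end{Cor}

\begin{proof}
Divide the coefficient of $\epsilon_j$ in \eqref{eq:main} by the one in Proposition~\ref{prop:lower}. The quotient is the product of the first $g-j$ factors of $B(g,\rho)$, and each factor is greater than $1$.
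\end{proof}

The function $B$ is strictly decreasing in $\rho$, and
\begin{equation}\label{eq:growth}
\frac{B(g+1,\rho)}{B(g,\rho)}=\frac{(2g+\rho+1)(2g+\rho+2)}{(g+\rho)(g+\rho+1)}<4 .
\end{equation}
Table~\ref{table} lists the values that we need.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|}
\hline
$g$ & $g!$ & $\rho=1$ & $\rho=2$ & $\rho=3$ & $\rho=4$ & $\rho=5$\\ \hline\hline
2 & 2 & 10 & 5 & 7/2 & & \\ \hline
3 & 6 & 35 & 14 & 42/5 & 6 & 33/7\\ \hline
4 & 24 & & 42 & 22 & & \\ \hline
5 & 120 & & 132 & & & \\ \hline
6 & 720 & & 429 & & & \\ \hline
\end{tabular}
\medskip
\caption{Some values of $B(g,\rho)$.}\label{table}
\end{table}

\section{Proof of Theorem~\ref{thm:rankone}}\label{sec:proof}

We keep the setting \ref{I}--\ref{III}. Our goal is to show that $g=2$ and $\kappa\in\{1,5\}$. This will follow from Propositions~\ref{prop:rho1}, \ref{prop:rho2} and~\ref{prop:rho3}.

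We pass to the Gale dual configuration. Let $R\subset\Z^T$ be the lattice of relations, which has rank $\rho$, and let $\omega_i\in R^\vee$ be the $i$-th coordinate function. For $Z\subset T$ with $\rho$ elements and $U=T\setminus Z$, both $N'/N_U$ and the cokernel of the projection $R\to\Z^Z$ are isomorphic to $\Z^T/(R+\Z^U)$. So $U$ is a basis if and only if $\det(\omega_i)_{i\in Z}\neq0$, and in that case
\[
[N':N_U]=\big|\det(\omega_i)_{i\in Z}\big| .
\]

The points $p_i=\omega_i/r_i$ affinely span the hyperplane $\Pi\subset R^\vee_\R$ on which $r$ takes the value $1$. The real relations are the tuples $(r_i\ell(p_i))$, where $\ell$ is an affine function on $\Pi$. Thus Lemma~\ref{lem:neighborly} says:
\begin{enumerate}[label=(\Roman*),start=4]
\item\label{IV} a nonzero affine function on $\Pi$ is positive at $p_i$ for at least $g+1$ indices $i$, or negative at $p_i$ for at least $g+1$ indices $i$.
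\end{enumerate}
Choose general heights $\eta_i\in\R$, and put $\xi=\sum r_i\eta_iv_i$. The expansions of $\xi$ have coefficients $r_i(\eta_i-\ell(p_i))$. Hence $T\setminus Z$ is a halving basis exactly when $(p_i)_{i\in Z}$ is an affine basis of $\Pi$, and the hyperplane through the lifted points $(p_i,\eta_i)$, $i\in Z$, has $g$ lifted points on each side. We then call $Z$ a \emph{halving set}.

We call $i\in T$ a \emph{unit index} if $r_i=1$, and denote by $u$ the number of unit indices.

\begin{Lem}\label{lem:sections}
At most $\kappa$ unit indices have the same $\omega_i$.
\end{Lem}

\begin{proof}
The group $\Pic(X_T)=\Z^T/M$ has torsion of order $t$, and its free quotient is $R^\vee$. If the claim fails, then more than $\chi$ unit indices have the same class in $\Pic(X_T)$. Their Cox coordinates are sections of one line bundle, whose restriction to $A$ has class $\theta$. So a nontrivial linear combination of them vanishes on $A$. Its zero scheme $H\subset X_T$ is smooth, because $X_T$ is a free quotient of an open subset of $\C^T$, in which $H$ is given by a hyperplane. The bundle $\cN_{A/H}$ has rank $g-1$, and its total Chern class is $\prod_{i\in T}(1+r_i\theta)$ with one factor $1+\theta$ omitted. Since $m-1\geq g$, this gives $c_g(\cN_{A/H})>0$, a contradiction.
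\end{proof}

In the first two cases, we write $y_i=1/r_i$.

\subsection{First case: \texorpdfstring{$\rho=1$}{rho=1}}

\begin{Prop}\label{prop:rho1}
If $\rho=1$, then $g=2$ and $\kappa\in\{1,5\}$.
\end{Prop}

\begin{proof}
Let $\gamma=\gcd(r_i)$. Then $R$ is generated by $r/\gamma$, and the only halving set is the index of median height. So $q=r^T/\gamma$, and \eqref{eq:main} reads
\[
g!\,\kappa=\gamma\,e_{g+1}(y).
\]
Note that $B(g,1)=\binom{m}{g+1}$. If $u=0$, then $y_i\leq\min(1/2,1/\gamma)$ for all $i$, and so $g!\,\kappa\leq 2^{-g}B(g,1)$. By Table~\ref{table} and \eqref{eq:growth}, this forces $g=2$ and $\kappa=1$.

Suppose that $u\geq1$. Then $\gamma=1$, and $u\leq\kappa$ by Lemma~\ref{lem:sections}. Maclaurin's inequality gives
\[
g!\,u\ \leq\ g!\,\kappa\ \leq\ f(u):=B(g,1)\Big(\frac{m+u}{2m}\Big)^{g+1}.
\]
If $g\geq3$, then $f(1)\leq(4/7)^{g+1}B(g,1)<g!$ and $f(m)=B(g,1)<g!\,m$. Both inequalities are immediate for $g=3$, and follow for larger $g$ from \eqref{eq:growth}. Since $f$ is convex, we get $f(u)<g!\,u$, a contradiction.

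So $g=2$, and $\kappa\leq5$ by Corollary~\ref{cor:B}. The inequality $2\kappa\leq f(\kappa)=(5+\kappa)^3/100$ fails for $\kappa=2,3,4$.
\end{proof}

\subsection{Second case: \texorpdfstring{$\rho=2$}{rho=2}}

\begin{Lem}\label{lem:line}
Assume that $\rho=2$ and $u\geq1$. Then there are integers $a_1\leq\dots\leq a_u$, with no value repeated more than $\kappa$ times, such that
\[
e_{g+2}(y)\ \geq\ g!\,\kappa\sum_{j\leq u/2}(a_{u+1-j}-a_j).
\]
In particular, if $\kappa=1$, then $e_{g+2}(y)\geq g!\lfloor u^2/4\rfloor$.
\end{Lem}

\begin{proof}
The relation $r$ is primitive, so it extends to a basis $(r,b)$ of $R$. Put $\tau_i=b_i/r_i$. These are the coordinates of the $p_i$ on the line $\Pi$, and $|\det(\omega_i,\omega_j)|=r_ir_j|\tau_i-\tau_j|$. Label the indices so that $\tau_1\leq\dots\leq\tau_{2g+2}$. By \ref{IV}, there is a number $\mu$ with $\tau_{g+1}<\mu<\tau_{g+2}$.

Let $\eta_i$ be a small general perturbation of $\tau_i^2$. Break ties among the $\tau_i$ by decreasing height to the left of $\mu$, and by increasing height to the right. For $i\leq g+1$, the lifted points below the line through the points $i$ and $i+g+1$ are then those with index strictly between the two. So $\{i,i+g+1\}$ is a halving set, and
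\[
q\ \geq\ r^T\sum_{i=1}^{g+1}(\tau_{i+g+1}-\tau_i)=r^T\sum_{i\in T}|\tau_i-\mu| .
\]
Let the $a_j$ be the values $\tau_i$ at the unit indices. The claim follows from \eqref{eq:main}, Lemma~\ref{lem:sections}, and the equality $e_g(r)=r^Te_{g+2}(y)$.
\end{proof}

\begin{Prop}\label{prop:rho2}
If $\rho=2$, then $g=2$ and $\kappa=1$.
\end{Prop}

\begin{proof}
By Corollary~\ref{cor:B}, Table~\ref{table} and \eqref{eq:growth}, there are five pairs $(g,\kappa)$ to exclude. Combining \eqref{eq:main} with Proposition~\ref{prop:lower}, we have
\begin{equation}\label{eq:rho2}
g!\,\kappa\sum_{j=0}^g(g+1-j)\,\epsilon_j\ \leq\ \sum_{j=0}^g\binom{2g+2-j}{g-j}\epsilon_j .
\end{equation}

\emph{Case $(g,\kappa)=(2,2)$.} Here \eqref{eq:rho2} gives $\epsilon_1\leq1$. If $\epsilon_1=0$, then $4q=15$, which is impossible. Otherwise $u=5$ and $e_4(y)=10$. In Lemma~\ref{lem:line}, we have $a_5-a_1\geq2$ and $a_4-a_2\geq1$, so $e_4(y)\geq12$, a contradiction.

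\emph{Cases $(3,2)$ and $(5,1)$.} Here \eqref{eq:rho2} gives $15\epsilon_1\leq8$ and $270\epsilon_1\leq72$, respectively. So all $r_i$ equal $1$, and \eqref{eq:main} reads $12q=56$ or $120q=792$. Neither has an integer solution.

\emph{Case $(4,1)$.} Here \eqref{eq:rho2} gives $12\epsilon_1+44\epsilon_2\leq90$. So at most two $s_i$ are nonzero, and $u\geq8$. Lemma~\ref{lem:line} gives $e_6(y)\geq384$, whereas $e_6(y)\leq\binom{10}{6}=210$.

\emph{Case $(3,1)$.} Here \eqref{eq:rho2} reads $6\epsilon_2+5\epsilon_3\leq32+3\epsilon_1$. If at least four $s_i$ were nonzero, we would have $2\epsilon_2\geq3\epsilon_1$, $\epsilon_1\geq4$ and $\epsilon_3\geq4$, violating this inequality. So $u\geq5$. If $u\geq7$, then Lemma~\ref{lem:line} gives $e_5(y)\geq72>\binom85$. If $u\in\{5,6\}$, it gives $e_5(y)\geq36$, whereas $e_5(y)\leq56\,(7/8)^5<29$ by Maclaurin's inequality.
\end{proof}

\subsection{Third case: \texorpdfstring{$\rho\geq3$}{rho>=3}}

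The count in the next proof is an instance of an argument of Clarkson and Shor \cite{CS89}.

\begin{Lem}\label{lem:sixteen}
If $g=\rho=3$, then the heights can be chosen so that there are exactly $16$ halving sets.
\end{Lem}

\begin{proof}
First consider nine points of $\R^3$ in convex position, no four of them coplanar. Let $E_j$ be the number of oriented planes through three of the points with exactly $j$ points on the positive side. For $k\geq4$, the convex hull of any $k$ of the points has $2k-4$ facets. Counting all these facets in two ways gives
\[
(2k-4)\binom9k=\sum_jE_j\binom{6-j}{k-3}.
\]
Taking $k=9,8,7,6$, we find $E_0=14$, $E_1=24$, $E_2=30$ and $E_3=32$. So exactly $16$ triples span a plane with three points on each side.

The points $p_i$ of the plane $\Pi$ are distinct. Indeed, if $p_i=p_j$, then $T\setminus\{i,j\}$ supports two independent relations, contradicting Lemma~\ref{lem:cover}. So we can choose general heights, close to a strictly convex function, for which the lifted points are in convex position. Approximate the lifted points by a sequence of configurations as in the previous paragraph. After passing to a subsequence, the $16$ triples are constant and their planes converge.

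Every halving set is one of these triples, since it stays halving under a small perturbation. Conversely, the limit plane of each triple has at most three lifted points strictly on either side. By \ref{IV}, it is not vertical, so it is the graph of an affine function. It thus gives an expansion of $\xi$ that vanishes on the triple and has at most three entries of each sign. As $\xi$ is generic, the triple is a halving set.
\end{proof}

\begin{Prop}\label{prop:rho3}
If $\rho\geq3$, then $g=2$ and $\kappa=1$.
\end{Prop}

\begin{proof}
Suppose otherwise. By Corollary~\ref{cor:B}, Table~\ref{table} and \eqref{eq:growth}, we have $g=3$, $\kappa=1$ and $\rho\in\{3,4\}$. By Lemma~\ref{lem:cover}, every subset of $T$ with $\rho-1$ elements lies in a halving set.

If $\rho=4$, then equality holds in Corollary~\ref{cor:B}. So all $r_i$ equal $1$, and $q=\binom{10}3/6=20$. But a halving set contains four triples, so there are at least $\binom{10}3/4=30$ halving sets, a contradiction.

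If $\rho=3$, then \eqref{eq:main} and Proposition~\ref{prop:lower} give
\[
6q=84+28\epsilon_1+7\epsilon_2+\epsilon_3\qquad\text{and}\qquad 8\epsilon_1+11\epsilon_2+5\epsilon_3\leq24 .
\]
The inequality shows that at most one $s_i$ is nonzero, and that $\epsilon_1\leq3$. The equation then leaves $(\epsilon_1,q)=(0,14)$ or $(3,28)$. Choose the heights as in Lemma~\ref{lem:sixteen}. Since $q\geq16$, we are in the second case, where one index has $r_i=4$ and the other eight are unit indices. Let $b$ be the number of halving sets made of unit indices. The $28$ pairs of unit indices all lie in halving sets, so $(16-b)+3b\geq28$, and $b\geq6$. Hence $q\geq(16-b)+4b\geq34$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rankone}]
By Remark~\ref{rem:reduction}, we are in the setting \ref{I}--\ref{III}. The three propositions give $g=2$ and $t\chi\in\{1,5\}$, so $\theta^2=2\chi\in\{2,10\}$. If $\chi=5$, then $\rho=t=1$, and equality holds in Corollary~\ref{cor:B}. So $T$ consists of five vectors that generate $N$ and sum to zero. The fan of $X_T$ is then a subfan of the fan of $\PP^4$.
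\end{proof}

\section{Abelian surfaces of type \texorpdfstring{$(1,1)$ and $(1,5)$}{(1,1) and (1,5)}}\label{sec:surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Theorem~\ref{thm:rankone}, applied to a smooth equivariant completion of the ambient variety.

For the converse, recall that a line bundle of type $(1,5)$ on an abelian surface without elliptic curves is very ample \cite{Ram85}. It has five sections, so it embeds the surface in $\PP^4$. This settles type $(1,5)$.

Now let $L$ be a principal polarization on a surface $A$ of Picard number one. Choose $P\in\Pic^0(A)$ of order $5$, and let $\pi\colon A'\to A$ be the associated \'etale cover, with group $\mu_5$. The surface $A'$ has Picard number one, and $\pi^*L$ has type $(1,5)$. Moreover,
\[
H^0(A',\pi^*L)=\bigoplus_{j=0}^4H^0(A,L\otimes P^j)
\]
is the sum of the five characters of $\mu_5$. So we get an equivariant embedding $A'\subset\PP^4$, where $\mu_5$ acts through the torus with weights $0,1,2,3,4$. This is part of the Heisenberg symmetry of \cite{HM73}. The action is free on the complement $W$ of the five coordinate points. These points are fixed and the action on $A'$ is free, so $A'\subset W$. Therefore $A=A'/\mu_5$ embeds in the smooth toric $4$-fold $W/\mu_5$.
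\end{proof}

\begin{Rem}
Resolving the five singular points of $\PP^4/\mu_5$, we see that the ambient variety in Theorem~\ref{thm:main} can be taken to be projective.
\end{Rem}

\section{Simple abelian varieties of large dimension}\label{sec:simple}

We need a point that lies in many of the cones spanned by a set of vectors. The following lemma is a conic form of B\'ar\'any's first selection lemma \cite{Bar82}, with a constant that decays only exponentially in the dimension. The normalization at the start of the proof is the radial isotropic position of Barthe and Forster \cite{Bar98,For02}.

\begin{Lem}\label{lem:selection}
Let $z_1,\dots,z_n\in\R^g$ be nonzero vectors, any $g+1$ of which span $\R^g$, and suppose that $n>2g$. Then there is a nonempty open set contained in at least $(n/3g)^g$ of the cones spanned by $g$ linearly independent vectors $z_i$, where cones are counted by their index sets.
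\end{Lem}

\begin{proof}
For $0<j<g$, a subspace of dimension $j$ contains at most $j+1$ of the vectors, hence fewer than $jn/g$. We claim that $\Phi(C)=\sum_i\log|Cz_i|$ attains its minimum on $\mathrm{SL}_g(\R)$. Take a sequence tending to infinity, and write its terms as $C=K_1\operatorname{diag}(e^{a_1},\dots,e^{a_g})K_2$, with $K_1,K_2$ orthogonal, $a_1\leq\dots\leq a_g$ and $\sum a_j=0$. We may assume that $K_2$ converges to some $K$. Let $n_j$ be the number of $Kz_i$ in the span of the first $j$ coordinate vectors. Then
\[
\Phi(C)\ \geq\ \sum_{j=1}^g(n_j-n_{j-1})a_j-O(1)=\sum_{j=1}^{g-1}\Big(\frac{jn}g-n_j\Big)(a_{j+1}-a_j)-O(1),
\]
which tends to infinity. This proves the claim. Replace $z_i$ by $Cz_i/|Cz_i|$ for a minimizer $C$, which does not affect the statement. The vanishing of the derivative of $\Phi$ gives
\[
|z_i|=1,\qquad\sum_iz_iz_i^{\mathsf T}=\frac ng\,I .
\]

For a set $S$ of $g$ indices, put $d_S=|\det(z_i)_{i\in S}|\leq1$ and $\beta_S=\sum\langle z_i,z_j\rangle$, summed over the ordered pairs $i\neq j$ in $S$. We apply the Cauchy--Binet formula to the vectors, and to their projections orthogonal to $z_i$ and $z_j$. This gives
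\[
\sum_Sd_S^2=\Big(\frac ng\Big)^g,\qquad
\sum_{S\ni i,j}d_S^2=\Big(\frac ng\Big)^{g-2}\big(1-\langle z_i,z_j\rangle^2\big).
\]
So the mean of $\beta_S$, with weights proportional to $d_S^2$, is
\[
\Big(\frac gn\Big)^2\sum_{i,j}\big(\langle z_i,z_j\rangle-\langle z_i,z_j\rangle^3\big)
\ \leq\ \Big(\frac gn\Big)^2\Big|\sum_iz_i\Big|^2\ \leq\ g .
\]
Here we used that $\sum_{i,j}\langle z_i,z_j\rangle^3=|\sum_iz_i^{\otimes3}|^2\geq0$, and that the Gram matrix of all the $z_i$ has largest eigenvalue $n/g$.

Let $G_S$ be the Gram matrix of $(z_i)_{i\in S}$. Let $x\in\R^g$ be a random vector whose entries are the absolute values of independent standard Gaussians, so that $\mathbb E[x_ix_j]=2/\pi$ for $i\neq j$. By a change of variables and Jensen's inequality, the standard Gaussian measure of the cone spanned by $S$ is
\[
2^{-g}d_S\,\mathbb E\big[e^{-x^{\mathsf T}(G_S-I)x/2}\big]\ \geq\ 2^{-g}d_S^2\,e^{-\beta_S/\pi}.
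\]
By Jensen's inequality again, the sum of these measures is at least
\[
\Big(\frac n{2e^{1/\pi}g}\Big)^g>\Big(\frac n{3g}\Big)^g .
\]
This sum is the expected number of cones containing a Gaussian point in their interior, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Suppose that an embedding exists. By Remark~\ref{rem:reduction}, we may assume \ref{I}--\ref{II}. An ample divisor on $A$ has top self-intersection at least $g!$, so $w(S)\geq g!$ for all $S$ by the Khovanskii--Teissier inequality.

Choose $S_0$ with $w(S_0)$ maximal. For $i\in T\setminus S_0$, let $z_i$ be the image of $v_i$ in the quotient of $N_\R$ by the span of $S_0$. Suppose that a nonempty open set lies in $\nu$ of the cones spanned by $g$ independent vectors $z_i$. Lift a general point of this set to a general $\zeta\in N_\R$, and take $\xi=c\sum_{i\in S_0}v_i-\zeta$ with $c\gg0$. Each of the $\nu$ cones gives a halving basis for $\xi$ with $U^+=S_0$. So \eqref{eq:identity} yields $\nu\,g!\,w(S_0)\leq\binom mg w(S_0)$, and therefore
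\begin{equation}\label{eq:nu}
\nu\ \leq\ \frac{m^g}{g!^2}\ <\ \Big(\frac{e^2m}{g^2}\Big)^g .
\end{equation}
The $z_i$ span the quotient, so we may take $\nu=1$. This gives $m>g^2/e^2>4g$.

By Lemma~\ref{lem:cover}, any $g+1$ of the $z_i$ span the quotient. In particular, at most one of them is zero. So Lemma~\ref{lem:selection} applies with $n\geq m-g-1>2g$, and \eqref{eq:nu} gives
\[
\frac{m-g-1}{3g}<\frac{e^2m}{g^2}.
\]
Since $m>g^2/e^2$, it follows that
\[
3>\frac g{e^2}\Big(1-\frac{g+1}m\Big)>\frac g{e^2}-1-\frac1g .
\]
The right hand side is greater than $3$ for $g\geq30$, a contradiction.
\end{proof}

\end{document}
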